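# A short proof of the spectrality criterion for self-similar measures with $m$-alternate contraction ratios

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Wang proved that the self-similar measure of the maps $x\mapsto(-1)^{\lfloor d/m\rfloor}\rho(x+d)$, $0\le d<2Nm$, is spectral if and only if $1/\rho$ is an integer divisible by $2Nm$. We give a short, self-contained proof. The main tool is a lemma proved by a random choice of cosets: if a convolution of uniform measures on arithmetic progressions is spectral, then any two of the steps have a rational ratio, and this ratio satisfies a divisibility condition. We also obtain an explicit spectrum.

## 1. Introduction

A compactly supported probability measure $\mu$ on $\mathbb R$ is *spectral*, with *spectrum* $\Lambda$, if the functions $e_\lambda(t)=e^{2\pi i\lambda t}$, $\lambda\in\Lambda$, form an orthonormal basis of $L^2(\mu)$.

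Write $D_n=\{0,1,\dots,n-1\}$. Fix integers $m,N\ge1$ and a real number $0<\rho<1$, and put $K=2Nm$. Let $\nu$ be the unique compactly supported probability measure satisfying

$$\nu=\frac1K\sum_{d\in D_K}\nu\circ\tau_d^{-1},\qquad \tau_d(x)=(-1)^{\lfloor d/m\rfloor}\rho(x+d).$$

**Theorem** (Liu–Wang [LW, Theorem 1.2]). *The measure $\nu$ is spectral if and only if $1/\rho$ is an integer divisible by $2Nm$.*

### Previous work

Dai [D] settled the analogous problem for Bernoulli convolutions, and Dai, He and Lau [DHL] settled it for consecutive digits without sign changes. Wu [W] proved the case $m=1$ of the Theorem.

The only proof of the full Theorem that I know is the one in [LW]. It rewrites $\nu$ as an infinite convolution and proves necessity in four stages:

1. $\rho$ is a root of a rational number;
2. $1/\rho$ is a root of an integer;
3. $1/\rho$ is an integer;
4. $2Nm$ divides $1/\rho$, by four parity cases with subcases.

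These stages use, among other results, a Ramsey-type lemma and an integrality theorem of An and Wang [AW], a factor theorem of Wu [W], and a structure theorem of Luo, Mao and Liu for Moran measures (see [LW, §2]). Sufficiency is deduced from the theorem of An and Lai [AL] on product-form Hadamard triples.

Since then, Zhou [Z] has strengthened Wu's factor theorem, and Lu [L] has shown that $1/\rho$ is an integer for every spectral equal-weight self-similar measure with ratio $\rho$ and integer digits. Lu's theorem does not give the divisibility. It also does not cover irrational $\rho$ here, because the digits of the convolution then have irrational ratios.

### What is new

- **The two-factor lemma** (Lemma 2) and its probabilistic proof. One application shows that $\rho$ is rational, so roots of rationals never arise. Once $1/\rho$ is an integer, a few more applications give the divisibility. No Ramsey theory, minimal polynomials, factor theorems or Moran measures are needed.
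- **An explicit spectrum**, found by shifting the index in one family of convolution factors. This replaces the theory of product-form Hadamard triples.

The other steps are streamlined versions of known arguments, credited where they occur and proved in full. No result on spectral measures is used without proof.

## 2. Preliminaries

Let $\hat\mu(x)=\int e^{2\pi ixt}\,d\mu(t)$. A set $\Lambda$ is *orthogonal* for $\mu$ if $\hat\mu(\lambda-\lambda')=0$ for all distinct $\lambda,\lambda'\in\Lambda$. Such a set is countable. Put

$$Q(x)=\sum_{\lambda\in\Lambda}|\hat\mu(x+\lambda)|^2 .$$

We use two standard facts from [JP].

**(F1)** *If $\Lambda$ is orthogonal, then $Q\le1$, $Q=1$ on $-\Lambda$, and $Q$ is real analytic.* Indeed, $Q(x)=\|Pe_{-x}\|^2$, where $P$ is the orthogonal projection onto the closed span of the $e_\lambda$. The map $x\mapsto e_{-x}$ is an everywhere convergent power series with values in $L^2(\mu)$.

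**(F2)** *$\Lambda$ is a spectrum if and only if $Q\equiv1$.* One direction is Parseval's identity. Conversely, $Q(-\lambda)=1$ for all $\lambda\in\Lambda$ gives orthogonality. Then $Pe_x=e_x$ for every $x$, and the $e_x$ span a dense subspace.

In particular, a translate of a spectrum is a spectrum.

For a complete residue system $E\subset\mathbb Z$ modulo $n$, let $f_E(x)=\big|\frac1n\sum_{d\in E}e^{2\pi idx}\big|^2$. Expanding the square gives

$$\sum_{j\in D_n}f_E(x+j/n)=1. \tag{1}$$

Write $f_n=f_{D_n}$. This function has period $1$ and zero set $\frac1n\mathbb Z\setminus\mathbb Z$, and $f_2(x)=\cos^2\pi x$. For real $a\neq0$, let $U(a,n)$ be the uniform probability measure on $aD_n$. Its Fourier transform has squared modulus $f_n(ax)$.

The next lemma is the reduction used in [LW], with the symmetry argument written geometrically.

**Lemma 1.** *Let $c=1-K+m\rho$, a negative number. Then*

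$$\nu=\mathop{\ast}_{k\ge1}\Big(U(\rho^k,m)*U(2m\rho^k,N)*U(c\rho^k,2)\Big). \tag{2}$$

*Consequently $|\hat\nu(x)|^2=\prod_{k\ge1}w(\rho^kx)$, where $w(x)=f_m(x)f_N(2mx)f_2(cx)$.*

*Proof.* The digits with sign $+$ form the set $A=D_m+2mD_N$. Those with sign $-$ form the set $A+m=K-1-A$.

The reflection $R(x)=-m\rho-x$ satisfies $R\circ\tau_a=\tau_{a+m}$ and $R\circ\tau_{a+m}=\tau_a$ for $a\in A$. Hence $\nu$ is invariant under $R$. In the equation defining $\nu$ we may therefore replace each $\tau_{K-1-a}$, $a\in A$, by

$$\tau_{K-1-a}\circ R:\ x\mapsto\rho(x+a+c).$$

So $\nu$ is the equal-weight invariant measure of the maps $\rho(x+a)$ and $\rho(x+a+c)$, $a\in A$. Iterating gives (2). ∎

## 3. The two-factor lemma

**Lemma 2.** *Let $\mu=\mathop{\ast}_{i\ge1}U(a_i,n_i)$, where $a_i\in\mathbb R\setminus\{0\}$, $n_i\ge2$ and $\sum_i n_i|a_i|<\infty$. If $\mu$ is spectral, then $a_1/a_2$ is rational. Moreover, if $a_1/a_2=u/v$ in lowest terms, then*

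$$n_1\mid v\qquad\text{or}\qquad n_2\mid u.$$

The factors can be reordered, so the lemma applies to any two of them.

Selecting one class of frequencies from each coset is a familiar way to remove one factor from a spectral measure; see [DL], [Z], and the related arguments for cubes and cylinders in [IP], [GL]. Here the selection is random, which lets us treat infinitely many factors at once.

*Proof.* Put

$$G_i=\frac1{n_ia_i}\mathbb Z,\qquad H_i=\frac1{a_i}\mathbb Z,\qquad g_i(x)=f_{n_i}(a_ix).$$

Then $|\hat\mu|^2=\prod_ig_i$, and $g_i$ has zero set $G_i\setminus H_i$. The tails of the product tend to $1$, so it vanishes only where some factor vanishes. Let $\Lambda$ be a spectrum, translated so that it avoids the countable set $\bigcup_iG_i$.

*Step 1: a random selection.* Let $C$ be a coset of $G_i$ that meets $\Lambda$. It splits into $n_i$ cosets of $H_i$, which we call its *cells*. Since $C\ne G_i$, the function $g_i$ is a positive constant on each cell. By (1), these $n_i$ constants add up to $1$.

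Choose one cell of $C$ at random with these probabilities, independently for the countably many pairs $(i,C)$. Let $S_i$ be the union of the cells chosen for the index $i$. Then $\mathbb P(\lambda\in S_i)=g_i(\lambda)$ for $\lambda\in\Lambda$. Two points of $S_i$ that are congruent modulo $G_i$ lie in the same cell, so

$$g_i(x-y)\ne0\qquad\text{for all }x,y\in S_i. \tag{3}$$

By (3) and orthogonality, the set $\Lambda\cap\bigcap_iS_i$ has at most one point. Its expected number of points is

$$\sum_{\lambda\in\Lambda}\prod_ig_i(\lambda)=\sum_{\lambda\in\Lambda}|\hat\mu(\lambda)|^2=1 .$$

Hence it is nonempty almost surely.

*Step 2: fix all but two selections.* By Fubini's theorem we can fix $S_3,S_4,\dots$ so that $F=\Lambda\cap\bigcap_{i\ge3}S_i$ meets $S_1\cap S_2$ almost surely. By (3) and orthogonality, $F-F\subset G_1\cup G_2$.

It follows that $F$ lies in one coset of $G_1$ or in one coset of $G_2$. Indeed, suppose $x,y\in F$ are incongruent modulo $G_1$. They are then congruent modulo $G_2$. Any $z\in F$ is incongruent modulo $G_1$ to at least one of them, so $z\in x+G_2$.

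The conclusion of the lemma is symmetric in the two indices, so we may assume that $F$ lies in one coset of $G_1$.

*Step 3: fix one more.* Fix $S_1$ so that $F'=F\cap S_1$ meets $S_2$ almost surely. The set $F'$ lies in one coset of $H_1$. By (3) and orthogonality, it also lies in one coset $C$ of $G_2$.

Each cell of $C$ is chosen with positive probability, so $F'$ must meet every cell of $C$. Subtracting points of $F'$ in two consecutive cells gives integers $k,l$ with

$$\frac k{a_1}=\frac{1+n_2l}{n_2a_2},\qquad\text{that is,}\qquad \frac{a_1}{a_2}=\frac{n_2k}{1+n_2l}.$$

Since $1+n_2l$ is nonzero and coprime to $n_2$, the ratio is rational and $n_2\mid u$. ∎

## 4. Necessity

Suppose that $\nu$ is spectral. Lemma 2 applies to (2), after omitting any trivial factors $U(a,1)=\delta_0$. The pair $U(c\rho,2)$, $U(c\rho^2,2)$ shows that **$\rho$ is rational**. Write $\rho=q/p$ in lowest terms, with $1\le q<p$.

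### 4.1. If $q=1$, then $2Nm\mid p$

All steps in (2) are now rational. For two of the factors, $U(a,n)$ and $U(a',n')$, with $a/a'=u/v$ in lowest terms, Lemma 2 gives

$$n\mid v\quad\text{or}\quad n'\mid u.$$

This also holds, trivially, if $n=1$ or $n'=1$.

**(a)** In each of the three families in (2), consecutive steps have ratio $p$. Hence $m$, $N$ and $2$ all divide $p$.

**(b)** Let $\operatorname{ord}_2$ be the $2$-adic valuation. Since $p$ is even, there are $j,k\ge1$ with

$$0\le\operatorname{ord}_2(cp^{j-k})<\operatorname{ord}_2p.$$

The pair $U(c\rho^k,2)$, $U(\rho^j,m)$ has ratio $u/v=cp^{j-k}$ with $v$ odd. So $m\mid u$, and therefore $\operatorname{ord}_2m<\operatorname{ord}_2p$. Together with $m\mid p$, this gives $p=2mt$ for an integer $t$.

**(c)** If $m\ge2$, the pair $U(\rho,m)$, $U(2m\rho^2,N)$ has ratio $t$, so $N\mid t$.

If $m=1$, then $cp=1+p(1-2N)$ is an integer, and $cp\equiv1\pmod N$ by (a). The pair $U(c\rho,2)$, $U(2\rho^3,N)$ has ratio $(cp)t$, so again $N\mid t$.

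Thus $2Nm\mid p$.

### 4.2. The case $q\ge2$ is impossible

We follow the strategy of [D] and [DHL], which plays the sparseness of a spectrum against Fourier decay. For the bounded denominators in Step 1, compare [L, Lemma 4.1]. Step 2 is a classical estimate going back to Kershner [K].

Assume $q\ge2$. Let $\Lambda$ be a spectrum, translated to avoid the countable zero set of $\hat\nu$. It is infinite, because $\nu$ has infinite support. Let $\nu_n$ be the convolution of the terms $k\le n$ in (2), so that

$$\hat\nu(x)=\hat\nu_n(x)\,\hat\nu(\rho^nx).$$

**Step 1.** *There is $\varepsilon>0$ such that, for every $n$, the set $\Lambda_n=\{\lambda\in\Lambda:|\lambda|\le\varepsilon p^n\}$ is orthogonal for $\nu_n$. In particular, $\Lambda_n$ is finite.*

Since $c$ is rational, the zeros of $w$ lie in $L^{-1}\mathbb Z$ for some positive integer $L$. So each difference of two points of $L\Lambda$ lies in $(p/q)^k\mathbb Z$ for some $k\ge1$.

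Fix distinct $\gamma_0,\gamma_1\in L\Lambda$. Choose $h\ge1$ so that $\gamma_0-\gamma_1$ lies outside the additive group $p^h\mathbb Z[1/q]$. Any difference outside this group has $k<h$, and so lies in $q^{-h}\mathbb Z$. For every $\gamma\in L\Lambda$, at least one of $\gamma-\gamma_0$ and $\gamma-\gamma_1$ is outside the group. Hence $L\Lambda\subset\gamma_0+q^{-h}\mathbb Z$.

As $p$ and $q$ are coprime, $q^{-h}\mathbb Z\cap(p/q)^k\mathbb Z\subset p^kq^{-h}\mathbb Z$. Therefore, for $\lambda,\lambda'\in\Lambda$,

$$w\big(\rho^k(\lambda-\lambda')\big)=0\quad\Longrightarrow\quad|\lambda-\lambda'|\ge\frac{p^k}{Lq^h}.$$

Take $\varepsilon=1/(2Lq^h)$. For distinct $\lambda,\lambda'\in\Lambda_n$, the vanishing factor must then have $k\le n$, as required.

**Step 2.** *There is $\alpha>0$ such that $|\hat\nu(x)|^2=O\big((\log|x|)^{-\alpha}\big)$ as $|x|\to\infty$.*

Write $|cx|=y\rho^{-n}$ with $1\le y<1/\rho$, so that $n$ is comparable to $\log|x|$. Put $y_i=y\rho^{-i}$. By Lemma 1,

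$$|\hat\nu(x)|^2\le\prod_{i=0}^{n-1}\cos^2\pi y_i .$$

Suppose that $y_i,\dots,y_{i+j}$ are at distance less than $1/(2p)$ from integers $z_i,\dots,z_{i+j}$. From $qy_{k+1}=py_k$ we get $|qz_{k+1}-pz_k|<1$, so $qz_{k+1}=pz_k$ for $i\le k<i+j$. Hence $q^j\mid z_i$. Since $1\le z_i\le p^{i+1}$, this forces $j\le(i+1)\log_2p$.

Fix an integer $s>2+2\log_2p$. By the bound just proved, each range $s^t\le i<s^{t+1}$, $t\ge0$, contains an index with $\operatorname{dist}(y_i,\mathbb Z)\ge1/(2p)$. Therefore

$$|\hat\nu(x)|^2\le\Big(\cos^2\frac{\pi}{2p}\Big)^{\lfloor\log_sn\rfloor},$$

which proves the claim.

**Step 3.** Let $T_n=\sum_{\lambda\in\Lambda\setminus\Lambda_n}|\hat\nu(\lambda)|^2$. Then $T_n>0$ for every $n$, and $T_n\to0$.

For $l<n$, let $\delta(l,n)$ be the supremum of $|\hat\nu(x)|^2$ over $|x|\ge\varepsilon p^l\rho^n$. By Step 1 and (F1), $\sum_{\lambda\in\Lambda_n}|\hat\nu_n(\lambda)|^2\le1$. Using also $|\hat\nu_n|\ge|\hat\nu|$ and (F2), we get

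$$T_l-T_n\le\delta(l,n)\sum_{\lambda\in\Lambda_n\setminus\Lambda_l}|\hat\nu_n(\lambda)|^2\le\delta(l,n)\Big(1-\sum_{\lambda\in\Lambda_l}|\hat\nu(\lambda)|^2\Big)=\delta(l,n)\,T_l .$$

Fix an integer $d>1/\alpha$, and take $l=j^d$ and $n=(j+1)^d$. As $j\to\infty$,

$$\log(\varepsilon p^l\rho^n)=\log\varepsilon+n\log q-(n-l)\log p\sim j^d\log q .$$

By Step 2, the numbers $\delta_j=\delta(j^d,(j+1)^d)$ are $O(j^{-d\alpha})$, and so are summable. The inequalities

$$T_{(j+1)^d}\ge(1-\delta_j)\,T_{j^d}$$

then keep $T_{j^d}$ bounded away from $0$. This contradicts $T_n\to0$, and necessity is proved. ∎

## 5. Sufficiency

Let $1/\rho=p=Kr$, where $r$ is a positive integer. Then $b=cp=m+p(1-K)$ is an integer congruent to $m$ modulo $K$. Hence

$$E=D_m+2mD_N+\{0,b\}$$

is a complete residue system modulo $K$, and it contains $0$.

We may assume that $\gcd E=1$:

- If $m>1$, then $1\in E$.
- If $m=1<N$, then $E$ contains $2$ and the odd number $b$.
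- If $m=N=1$, then $c$ is only a scale factor in (2). Dilations preserve spectrality, so we rescale $\nu$ to have $c=1/p$ and $b=1$.

Put $W(x)=f_E(x)=f_m(x)f_N(2mx)f_2(bx)$. Since $0\in E$ and $\gcd E=1$, we have $W(x)<1$ for $x\notin\mathbb Z$.

Let $\sigma$ be the convolution of the uniform measures on $p^{-k}E$, $k\ge1$, so that $|\hat\sigma(x)|^2=\prod_{k\ge1}W(x/p^k)$. Since $c/p^k=b/p^{k+1}$, Lemma 1 gives

$$|\hat\nu(px)|^2=f_m(x)\,f_N(2mx)\,|\hat\sigma(x)|^2. \tag{4}$$

### A spectrum of $\sigma$

We use the minimum principle for the transfer operator, in the manner of Łaba and Wang [ŁW]. If $r=1$, let $\Gamma=\mathbb Z$. If $r\ge2$, let $\Gamma$ be the set of finite sums $\sum_{k\ge0}l_kp^k$ with $l_k\in rD_K$. In both cases $\Gamma$ is the disjoint union of the sets $l+p\Gamma$, $l\in rD_K$.

The difference of two distinct points of $\Gamma$ has the form $p^k(j/K+z)$, where $k\ge1$, $j,z\in\mathbb Z$ and $K\nmid j$. Since $W(j/K)=0$, the set $\Gamma$ is orthogonal for $\sigma$. The function $Q(x)=\sum_{\gamma\in\Gamma}|\hat\sigma(x+\gamma)|^2$ satisfies

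$$Q(x)=\sum_{l\in rD_K}W(x_l)\,Q(x_l),\qquad x_l=\frac{x+l}p. \tag{5}$$

The weights $W(x_l)$ add up to $1$ by (1). If $x\in[0,1]$, then every $x_l$ lies in $[0,1]$, and $x_l=1$ is possible only when $r=1$.

Suppose that the minimum of $Q$ on $[0,1]$ is less than $1$. Since $Q$ is analytic and $Q(0)=1$, the set $X\subset[0,1]$ where the minimum is attained is finite.

Let $x\in X$. By (5), each $x_l$ of positive weight lies in $X$. Such an $x_l$ is not an integer, because $Q(0)=1$, and $Q(1)=1$ when $r=1$. So its weight is less than $1$. Consequently at least two of the $x_l$ lie in $X$.

Iterating $n$ times gives at least $2^n$ points of $X$ of the form

$$\frac{x+l_0+l_1p+\dots+l_{n-1}p^{n-1}}{p^n}.$$

They are distinct by uniqueness of base-$p$ expansions. For large $n$ this contradicts the finiteness of $X$. Hence $Q=1$ on $[0,1]$, and $Q\equiv1$ by analyticity.

### A spectrum of $\nu$

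Put

$$\Lambda=r(D_N+2ND_m)+p\Gamma .$$

Each $\lambda\in\Lambda$ is uniquely of the form $p(i/K+j/m+\gamma)$ with $i\in D_N$, $j\in D_m$ and $\gamma\in\Gamma$. Apply (4), sum over $\gamma$ using $Q\equiv1$, and then use (1) twice:

$$\sum_{\lambda\in\Lambda}|\hat\nu(px+\lambda)|^2=\sum_{i\in D_N}f_N\Big(2mx+\frac iN\Big)\sum_{j\in D_m}f_m\Big(x+\frac iK+\frac jm\Big)=1 .$$

By (F2), $\Lambda$ is a spectrum of $\nu$ (rescaled as above if $m=N=1$). This completes the proof of the Theorem. ∎

## 6. Remarks

These remarks are not needed for the Theorem.

**Other digit sets.** Consider an equal-weight self-similar measure with ratio $\rho$ and digit set $a_1D_{n_1}\oplus\dots\oplus a_kD_{n_k}$, where the $a_i$ are nonzero real numbers and $n_i\ge2$. If it is spectral, Lemma 2 shows that $\rho$ and all the ratios $a_i/a_j$ are rational. Section 4.2 then applies with $f_{n_1}(a_1x)$ in place of $f_2(cx)$. Together with §4.1(a), this shows that $1/\rho$ is an integer divisible by every $n_i$. The case $k=1$ is the necessity part of the theorems of [D] and [DHL].

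**The second result of [LW].** Let $\eta$ be the self-similar measure of the maps $(-1)^d(x+d)/p$, $d\in D_s$, where $p,s\ge2$ are coprime integers. Theorem 1.4 of [LW] says that an orthogonal set for $\eta$ has at most $s$ points. Their argument can be condensed as follows.

If $s$ is even, Lemma 1 applies with $m=1$, and multiplication by $p$ maps the zero set of $w$ into itself. So an orthogonal set for $\eta$ is orthogonal for the first term $\nu_1$ of (2), which has at most $s$ atoms.

If $s=2n+1$, then $s\,\hat\eta(px)=V_0(x)\hat\eta(x)+V_1(x)\overline{\hat\eta(x)}$, where

$$V_0(x)=\sum_{j=0}^ne^{4\pi ijx},\qquad V_1(x)=\sum_{j=1}^ne^{-2\pi i(2j-1)x},\qquad |V_0|^2-|V_1|^2=\sum_{|j|\le n}e^{4\pi ijx}.$$

Given a zero $\xi$ of $\hat\eta$, take the least $k\ge1$ such that $x=\xi/p^k$ is not a zero. Then $|V_0(x)|=|V_1(x)|$, so $f_s(2x)=0$. Since $\gcd(p,s)=1$, also $f_s(2\xi)=0$. Thus an orthogonal set for $\eta$ is orthogonal for $U(2,s)$, which has $s$ atoms.
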